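\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\mathcal L^1}
\newcommand{\M}{\mathcal M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bfm}{\mathbf m}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\ut}{\underline t}
\newcommand{\ur}{\underline r}
\newcommand{\ovr}{\overline r}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The joint range of all nodes]{The joint range of all nodes of Sturm-Liouville operators with potentials in $L^1$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
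For arbitrary separated boundary conditions, we determine the positions which the $m$ nodes of the $m$th eigenfunction can occupy simultaneously when the potential runs through an $L^1$ ball with arbitrary center. For balls centered at zero, we deduce the sharp bounds for every node and every distance between two nodes in terms of elementary functions. For Dirichlet, Neumann and mixed conditions, we solve these problems explicitly and find all extremal potentials. The values for one node, Dirichlet conditions and center zero are those of a recent theorem of Chu, Guo, Meng and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of eigenfunctions have been a central object of spectral theory since the work of Sturm and Liouville; see \cite{ze} for the general theory. We consider the equation
\begin{equation}\label{slp}
-y''+q(x)y=\la y,
\end{equation}
where $q\in\Lo:=L^1[0,1]$ is real, with the separated boundary conditions
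\begin{equation}\label{bc}
y'(0)=hy(0),\qquad y'(1)=-Hy(1),\qquad h,H\in(-\infty,\infty].
\end{equation}
The value $\infty$ stands for the Dirichlet condition, and $0$ gives the Neumann condition. The eigenvalues are $\la_0(q)<\la_1(q)<\cdots$. Fix $m\ge1$. An eigenfunction for $\la_m(q)$ has exactly $m$ zeros $T_{i,m}(q)$ in $(0,1)$, its \emph{nodes}. They form a vector
\[
\bT(q)=(T_{1,m}(q),\dots,T_{m,m}(q))\in\Delta:=\{\tau\in\R^m:0<\tau_1<\cdots<\tau_m<1\}.
\]
With $T_{0,m}=0$ and $T_{m+1,m}=1$, the \emph{nodal lengths} are $\ell_j(q)=T_{j+1,m}(q)-T_{j,m}(q)$, $0\le j\le m$.

Our purpose is to decide which vectors $\bT(q)$ are compatible with a given $L^1$ bound on the potential. Extremal problems of this kind for eigenvalues go back to Krein \cite{kr}. For potentials in $L^1$ balls, see Talenti \cite{ta}, Wei, Meng and Zhang \cite{wmz}, and, for separated boundary conditions, Guo and Qi \cite{gq}.

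The corresponding results for nodes are recent. Optimal locations of a Dirichlet node for $L^p$ potentials were studied in \cite{gz2,cmwz}. The closest earlier work is that of Chu, Guo, Meng and Zhang \cite{cgmz}. For Dirichlet conditions, they computed the infimum and the supremum of each single node over $\{\|q\|_1\le r\}$ and exhibited extremal measures. In another direction, He, Wu, Xia and Zhang \cite{hwxz} asked for the potential nearest to a given target among those with prescribed nodal data, and Cheng, He, Wang and Xia \cite{chwx} studied a radial version with all nodes of one eigenfunction prescribed. These two papers use critical equations in $L^p$ with $p>1$. For $p=1$, a nearest potential need not exist.

We study two optimization problems. Let $q_0\in\Lo$, $B_r(q_0):=\{q\in\Lo:\|q-q_0\|_1\le r\}$ and $B_r:=B_r(0)$. The first problem is to find
\begin{equation}\label{P1}
\bR(\tau):=\inf\{\|q-q_0\|_1:\ q\in\Lo,\ \bT(q)=\tau\},\qquad\tau\in\Delta,
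\end{equation}
and with it the joint range $\bT(B_r(q_0))$. For the second, let $J$ be a nonempty proper subset of $\{0,\dots,m\}$, let $L_J:=\sum_{j\in J}\ell_j$, and consider
\begin{equation}\label{P2}
\bfm_J(r):=\inf_{q\in B_r}L_J(q).
\end{equation}
The set $J=\{0,\dots,i-1\}$ gives the node $T_{i,m}$, and $J=\{i,\dots,i'-1\}$ gives the distance $T_{i',m}-T_{i,m}$. Since $L_J+L_{J^c}=1$, solving \eqref{P2} yields both of the sharp estimates
\[
\bfm_J(\|q\|_1)\le L_J(q)\le1-\bfm_{J^c}(\|q\|_1).
\]

Theorem \ref{joint} solves \eqref{P1} for all $q_0$, $h$ and $H$. Theorem \ref{robin} solves \eqref{P2} for all $J$, $h$ and $H$: the inverse of $\bfm_J$ is the minimum of a piecewise elementary function of one variable. For $h,H\in\{0,\infty\}$, Theorem \ref{main} evaluates this minimum, lists all minimizers, and decides when one of them is integrable. It contains the bounds of \cite{cgmz} as the case $h=H=\infty$, $J=\{0,\dots,i-1\}$. For other values of $h,H$, we evaluate the last minimum only when $h,H\ge0$ and $r$ is large. Finally, Corollary \ref{lip} gives
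\[
|T_{i,m}(q)-T_{i,m}(0)|\le\|q\|_1/\la_m(0)
\]
whenever $\la_m(0)>0$, and the constant $1$ is the best one independent of $m$.

As in \cite{cgmz}, we admit measures as potentials, cut the interval at nodes, and use the strong continuity of nodes. We cut at all nodes and keep the eigenvalue as the only unknown. A matching of lowest eigenvalues over all nodal intervals also appears in \cite{chwx}, for $L^2$ potentials and a constant target. Section 2 contains the facts on measure potentials and on a single nodal interval. In Section 3 we solve \eqref{P1}, reduce \eqref{P2} to one variable by convexity in the nodal lengths, and then solve the reduced problem. The results of \cite{cgmz} are not used in the proofs.

\section{Preliminary results}

The results of this section are known in substance. We include proofs because we need them for all boundary conditions and with their cases of equality. We write $x^\pm=\max\{\pm x,0\}$. For $\tau\in\Delta$ we put $\tau_0=0$, $\tau_{m+1}=1$, $I_j=[\tau_j,\tau_{j+1}]$ and $\ell_j=|I_j|$.

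\subsection{Equations with measure potentials}
Let $\M$ be the space of finite signed Borel measures on $[0,1]$, with the total variation norm $\|\cdot\|$. We regard $\Lo$ as a subspace of $\M$. Closed balls of $\M$ are sequentially compact in the weak$^*$ topology $w^*$. If $\mu$ is carried by an interval $I$, divide $I$ into $n$ equal cells and spread the mass of each cell uniformly over it. This gives $f_n\in\Lo$, supported in $I$, with
\begin{equation}\label{approx}
\|f_n\|_1\le\|\mu\|,\qquad f_n\to\mu\ \text{ in }(\M,w^*).
\end{equation}

Let $X$ consist of the real functions in $H^1(0,1)$ which vanish at the Dirichlet end-points. For a closed interval $I\subset[0,1]$, let $X_I:=\{u\in X:u=0\text{ outside }I\}$. Let $I^\sharp$ be $I$ without those end-points at which all functions of $X_I$ vanish. Put
\[
Q_\la(u,v):=\int_0^1\big(u'v'+(q_0-\la)uv\big)\,dx+hu(0)v(0)+Hu(1)v(1),\qquad Q_\la(u):=Q_\la(u,u),
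\]
where a term with an infinite coefficient is omitted. A function $y\in X_I\setminus\{0\}$ is an eigenfunction of $q_0+\mu$ on $I$, with eigenvalue $\la$, if
\begin{equation}\label{weak}
Q_\la(y,v)+\int yv\,d\mu=0\qquad\text{for all }v\in X_I.
\end{equation}
For $I=[0,1]$ and $\mu=q-q_0$, this is problem \eqref{slp}-\eqref{bc}. We omit $I$ from the notation when $I=[0,1]$.

\begin{lem}\label{sturm}
Let $\mu\in\M$.
\begin{itemize}
\item[(i)] The eigenvalues $\la_0(q_0+\mu;I)<\la_1(q_0+\mu;I)<\cdots$ are simple and obey the min-max principle. An eigenfunction for $\la_n$ has exactly $n$ zeros in $I^\sharp$. They are interior points at which it changes sign.
\item[(ii)] One has $\bT(q_0+\mu)=\tau$ and $\la_m(q_0+\mu)=\la$ if and only if $\la_0(q_0+\mu;I_j)=\la$ for $j=0,\dots,m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi\ge0$ minimize the Rayleigh quotient of $q_0+\mu$ on $[0,1]$ with Neumann conditions, and let $\la_*$ be the minimum. At a zero of $\psi$ the derivative has no jump, so it vanishes too. Initial value problems for linear measure differential equations have unique solutions \cite{mz}. Hence $\psi>0$ on $[0,1]$. The substitution $y=\psi w$ transforms \eqref{weak} into the regular equation $-(\psi^2w')'=(\la-\la_*)\psi^2w$ with separated boundary conditions, for which (i) is classical \cite{ze}.

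The restriction of an eigenfunction to a nodal interval is a lowest eigenfunction there. Conversely, suppose that the lowest eigenvalues on all $I_j$ equal $\la$. The corresponding eigenfunctions of the regular equation have nonzero derivatives at the points $\tau_1,\dots,\tau_m$. Suitable nonzero multiples of them therefore join to an eigenfunction with exactly these $m$ nodes. This proves (ii).
\end{proof}

The next lemma is the strong continuity of eigenvalues and nodes; compare \cite{mz,gz1,cgmz}.

\begin{lem}\label{cont}
If $\mu_n\to\mu$ in $(\M,w^*)$, then $\la_j(q_0+\mu_n;I)\to\la_j(q_0+\mu;I)$ for all $j$ and $I$, and $\bT(q_0+\mu_n)\to\bT(q_0+\mu)$.
\end{lem}

\begin{proof}
The norms $\|\mu_n\|$ are bounded, and the products $uv$ with $\|u\|_{H^1},\|v\|_{H^1}\le1$ form a precompact subset of $C[0,1]$. Thus $\int uv\,d(\mu_n-\mu)\to0$ uniformly for such $u,v$. From $\|u\|_\infty^2\le\varepsilon\|u'\|_2^2+C_\varepsilon\|u\|_2^2$ we also get
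\[
Q_0(u)+\int u^2d\mu_n\ge\tfrac12\|u\|_{H^1}^2-C\|u\|_2^2
\]
with $C$ independent of $n$, and likewise for $\mu$. The min-max principle now gives convergence of the eigenvalues.

The $L^2$-normalized $m$th eigenfunctions are bounded in $H^1$. So each subsequence has a further subsequence converging uniformly to an $m$th eigenfunction of $q_0+\mu$. The limit changes sign at its $m$ nodes. Hence the approximating functions eventually have a node near each of them, and they have no other nodes.
\end{proof}

\subsection{The lowest eigenvalue on one interval}
Define
\begin{equation}\label{e}
e(\la;I):=\min\{Q_\la(u):\ u\in X_I,\ \|u\|_\infty=1\}.
\end{equation}
The minimum exists, because $Q_\la(u)\ge\|u'\|_2^2-C$ on the constraint set and $H^1$ embeds compactly in $C[0,1]$. If $u$ is a minimizer, so is $|u|$. As a minimum of strictly decreasing affine functions, $e(\cdot\,;I)$ is concave, continuous and strictly decreasing. Its zero is $\la_0(q_0;I)$. The link between extremal lowest eigenvalues and variational problems like \eqref{e} is classical; see \cite{ta,eg,bgrv}.

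\begin{lem}\label{one}
Let $e=e(\la;I)$. If $\la_0(q_0+\mu;I)=\la$, then $|\mu|(I^\sharp)\ge|e|$. Call $\mu$ \emph{extremal} for $(\la,I)$ if $\la_0(q_0+\mu;I)=\la$ and $\|\mu\|=|e|$.
\begin{itemize}
\item[(i)] If $e\ge0$, the extremal measures are exactly the measures $-e\delta_x$, where $u(x)=1$ for some minimizer $u\ge0$ of \eqref{e}.
\item[(ii)] If $e<0$, there is exactly one extremal measure, and it is nonnegative. If also $h,H\ge0$, it has the density $(\la-q_0)\mathbf 1_{\{u=1\}}$, where $u\ge0$ is any minimizer of \eqref{e}.
\end{itemize}
\end{lem}

\begin{proof}
Let $u\ge0$ be a minimizer of \eqref{e}. Let $y\ge0$ be the lowest eigenfunction of $q_0+\mu$ on $I$, with $\max y=1$. Then
\begin{equation}\label{chains}
e\le Q_\la(y)=-\int y^2d\mu\le|\mu|(I^\sharp),\qquad
0\le Q_\la(u)+\int u^2d\mu\le e+|\mu|(I^\sharp).
\end{equation}
This proves the inequality. It also shows that extremal measures are carried by $I^\sharp$.

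(i) If $u(x)=1$, the form $Q_\la(v)-ev(x)^2$ is nonnegative on $X_I$ and vanishes at $u$. So $-e\delta_x$ is extremal, with eigenfunction $u$. Conversely, let $\mu$ be extremal. By the first chain in \eqref{chains}, $y$ minimizes \eqref{e}. Choose $x$ with $y(x)=1$. Then $y$ satisfies \eqref{weak} both for $\mu$ and for $-e\delta_x$. Since $y>0$ on $I^\sharp$, the two measures coincide.

(ii) Since $e<0$, the function $u$ minimizes $Q_\la$ on $\{v\in X_I:\|v\|_\infty\le1\}$. Let $K=\{u=1\}$, a compact subset of $I^\sharp$. The variations $u-\varepsilon v$ show that $Q_\la(u,v)\le0$ if $v\ge0$, and that $Q_\la(u,v)=0$ if $v$ vanishes near $K$. By the Riesz theorem, there is a finite measure $\eta\ge0$ on $K$ with
\[
Q_\la(u,v)=-\int v\,d\eta=-\int uv\,d\eta,\qquad v\in X_I.
\]
Taking $v=u$ gives $\|\eta\|=-e$. Moreover, $u$ is a nonnegative eigenfunction of $q_0+\eta$, hence a lowest one. Thus $\eta$ is extremal and $u>0$ on $I^\sharp$. If $\mu$ is any extremal measure, the second chain in \eqref{chains} shows that $u$ is also a lowest eigenfunction of $q_0+\mu$. Hence $\mu=\eta$ by \eqref{weak}.

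Finally let $h,H\ge0$. Inside $I$ we have $u''=(q_0-\la)u+\eta$. At a point $x\in K$ interior to $I$,
\[
u'(x-)\ge0\ge u'(x+),\qquad u'(x+)-u'(x-)=\eta(\{x\})\ge0.
\]
If $0\in K$, then $0\ge u'(0+)=h+\eta(\{0\})\ge0$, and similarly at $1$. So $\eta$ has no atoms and $u'=0$ on $K$. For $x<x'$ in $K$, it follows that
\[
\eta([x,x'])=\int_x^{x'}(\la-q_0)u\le\int_x^{x'}|\la-q_0|.
\]
Therefore $\eta$ is absolutely continuous. Since $u''=0$ a.e.\ on $K$, its density is as stated.
\end{proof}

\subsection{Explicit formulas for the center zero}
Let $q_0=0$. Put $s_*=\pi/(2\sqrt\la)$ if $\la>0$, and $s_*=\infty$ if $\la\le0$. For $s\in(0,\infty)$ define
\[
c(s)=c_\la(s):=\begin{cases}\sqrt\la\cot(\sqrt\la\,s),&s\le s_*,\\ \la(s_*-s),&s>s_*.\end{cases}
\]
This means $1/s$ for $\la=0$, and $\sqrt{-\la}\coth(\sqrt{-\la}\,s)$ for $\la<0$. One has
\begin{equation}\label{ric}
c'=-\la-(c^+)^2<0.
\end{equation}
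Hence $c$ is convex, and strictly convex on $(0,s_*)$. Let $\rho_h=\rho_h(\la)$ be the solution of $c(\rho_h)=|h|$. Here $\rho_\infty=0$, and $\rho_h=\infty$ if $h$ is finite and there is no solution. Formulas of the following kind appear in \cite{ta,wmz,gq}.

\begin{lem}\label{expl}
Let $I=[0,\ell]$ with $\ell<1$. Then $e(\la;I)$ equals
\begin{equation}\label{eh}
E_h(\la,\ell):=\begin{cases}2c\big((\ell+\rho_h)/2\big),&\text{if }h>0\text{ and }\ell\ge\rho_h,\\ h+c(\ell),&\text{otherwise.}\end{cases}
\end{equation}
Suppose that $h\in\{0,\infty\}$. If $E_h>0$, the extremal measure is unique; it is located at $0$ for $h=0$, and at $\ell/2$ for $h=\infty$. If $E_h<0$, it has density $\la$ at the points of $I$ whose distance from $I\setminus I^\sharp$ is at least $s_*$, and density $0$ elsewhere.
\end{lem}

\begin{proof}
Let $u\in H^1(0,s)$ satisfy $u(0)=0$, $u(s)=1$ and $|u|\le1$. Integrating by parts, with \eqref{ric} and $u(x)^2/x\to0$ as $x\downarrow0$, we obtain
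\begin{equation}\label{picone}
\int_0^s(u'^2-\la u^2)=c(s)+\int_0^s(u'-c^+u)^2+\la\int_{\min\{s,s_*\}}^s(1-u^2)\ge c(s).
\end{equation}
Equality holds for the solution $\varphi_s$ of $\varphi'=c^+\varphi$, $\varphi(s)=1$. This function vanishes at $0$, increases strictly up to $\min\{s,s_*\}$, and is constant afterwards. Now let $u\ge0$ be admissible in \eqref{e}, with $u(x_0)=1$.

If $h=\infty$, then \eqref{picone} gives $Q_\la(u)\ge c(x_0)+c(\ell-x_0)\ge2c(\ell/2)$. Equality holds for $\varphi_{\ell/2}$ continued by reflection. If $c(\ell/2)>0$, strict convexity forces $x_0=\ell/2$ for a minimizer.

If $h\le0$, then $hu(0)^2\ge h$. Since $c'\le-\la^+$,
\[
Q_\la(u)\ge h-\la^+x_0+c(\ell-x_0)\ge h+c(\ell),
\]
with equality for $\varphi_\ell(\ell-x)$. The last inequality is strict if $x_0>0$ and $c(\ell)>0$. Together with Lemma \ref{one}, these two cases give the assertions on extremal measures.

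If $0<h<\infty$ and $\ell\ge\rho:=\rho_h$, extend $u$ to $[-\rho,0]$ by $u(0)\varphi_\rho(x+\rho)$. The maximum is unchanged, and the added piece has energy $c(\rho)u(0)^2=hu(0)^2$. So $Q_\la(u)\ge2c((\ell+\rho)/2)$ by the Dirichlet case. The Dirichlet minimizer on $[-\rho,\ell]$ is itself such an extension, because $\rho\le(\ell+\rho)/2$. Hence equality is attained.

In the remaining case, $0<h<c(\ell)$. The quantity $e(\la;I)$ is concave in $h$, and by the previous cases it equals $h+c(\ell)$ for $h=0$ and for $h=c(\ell)$. So it is at least $h+c(\ell)$ in between. The function $\varphi_\ell(\ell-x)$ gives equality.
\end{proof}

By \eqref{ric} and \eqref{eh}, the function $E_h(\la,\cdot)$ is $C^1$, convex and strictly decreasing, and
\begin{equation}\label{slope}
\partial_\ell E_h(\la,\ell)\le-\la.
\end{equation}
For $\la>-(h^-)^2$ its zero is
\begin{equation}\label{d}
D_h(\la):=\int_{-h}^\infty\frac{dv}{\la+v^2}\qquad\Big(=\frac1{\sqrt\la}\Big(\frac\pi2+\arctan\frac h{\sqrt\la}\Big)\ \text{ if }\la>0\Big).
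\end{equation}
This is a continuous function of $\la$ which decreases strictly from $\infty$ to $0$. For $\la\le-(h^-)^2$ we have $E_h>0$, and we set $D_h(\la)=\infty$. If $h\ge0$ and $\ell\ge D_h(\la)$, then $E_h(\la,\ell)=\la(D_h(\la)-\ell)$.

Put $h_0=h$, $h_m=H$, and $h_j=\infty$ for $0<j<m$. We abbreviate $e_j=E_{h_j}$ and $d_j=D_{h_j}$. By translation and reflection,
\begin{equation}\label{ej}
e(\la;I_j)=e_j(\la,\ell_j)\qquad\text{when }q_0=0.
\end{equation}

\section{Main results}

We first solve problem \eqref{P1}. Then we minimize its solution over the nodal lengths, which reduces problem \eqref{P2} to one variable. Finally we solve the reduced problem for Dirichlet and Neumann end-points.

\subsection{Solution of the minimization problem \eqref{P1}}
Let $q_0\in\Lo$ and $h,H$ be arbitrary. For $\tau\in\Delta$ put
\[
F(\la,\tau):=\sum_{j=0}^m|e(\la;I_j)|,\qquad
\underline\la(\tau):=\min_j\la_0(q_0;I_j),\qquad\overline\la(\tau):=\max_j\la_0(q_0;I_j).
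\]
The continuous function $F(\cdot,\tau)$ decreases strictly to the left of $\underline\la(\tau)$ and increases strictly to the right of $\overline\la(\tau)$. So it has a minimum on $\R$, and all its minimum points lie in $[\underline\la(\tau),\overline\la(\tau)]$.

\begin{thm}\label{joint}
Let $q_0\in\Lo$, $h,H\in(-\infty,\infty]$ and $m\ge1$.
\begin{itemize}
\item[(i)] For every $\tau\in\Delta$,
\begin{equation}\label{Rform}
\bR(\tau)=\min_{\underline\la(\tau)\le\la\le\overline\la(\tau)}\ \sum_{j=0}^m|e(\la;I_j)|=\min\{\|\mu\|:\ \mu\in\M,\ \bT(q_0+\mu)=\tau\}.
\end{equation}
The minimizing measures are exactly the sums $\mu_0+\dots+\mu_m$, where $\la$ is a minimum point of $F(\cdot,\tau)$ and $\mu_j$ is extremal for $(\la,I_j)$.
\item[(ii)] For $r>0$, the closure of $\bT(B_r(q_0))$ is the compact set $\{\tau\in\Delta:\bR(\tau)\le r\}$. Every $\tau$ with $\bR(\tau)<r$ belongs to $\bT(B_r(q_0))$.
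\item[(iii)] Let $h,H\ge0$. The infimum \eqref{P1} is attained in $\Lo$ if and only if $\overline\la(\tau)$ is a minimum point of $F(\cdot,\tau)$, and then by exactly one integrable potential. Thus this condition decides whether a point with $\bR(\tau)=r$ belongs to $\bT(B_r(q_0))$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\bT(q_0+\mu)=\tau$ and $\la=\la_m(q_0+\mu)$. The sets $I_j^\sharp$ are disjoint, so Lemmas \ref{sturm} and \ref{one} give
\begin{equation}\label{low}
\|\mu\|\ge\sum_j|\mu|(I_j^\sharp)\ge F(\la,\tau).
\end{equation}
Equality holds throughout exactly when $\mu$ is a sum of extremal measures. Conversely, take any $\la$ and any extremal measures $\mu_j$ for $(\la,I_j)$. Their sum $\mu$ has norm $F(\la,\tau)$, and $\bT(q_0+\mu)=\tau$ by Lemma \ref{sturm}. This proves the second equality in \eqref{Rform} and the description of the minimizers.

For the first equality, let $\sum_j\mu_j$ be a minimizer, and approximate $\mu_j$ by functions $f_{j,n}$ supported in $I_j$, as in \eqref{approx}. By Lemma \ref{cont}, $\varepsilon_{j,n}:=\la-\la_0(q_0+f_{j,n};I_j)\to0$. The potential
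\[
q_n:=q_0+\sum_j\big(f_{j,n}+\varepsilon_{j,n}\mathbf 1_{I_j}\big)
\]
has lowest eigenvalue $\la$ on every $I_j$. Hence $\bT(q_n)=\tau$, while $\limsup\|q_n-q_0\|_1\le F(\la,\tau)$.

(ii) By (i), the set $\{\bR\le r\}$ is the image of $\{\|\mu\|\le r\}$ under $\mu\mapsto\bT(q_0+\mu)$. It is compact by Lemma \ref{cont}, and $\bT(B_r(q_0))$ is dense in it by \eqref{approx}. The last assertion follows from \eqref{P1}.

(iii) By Lemma \ref{one}, a minimizer in (i) is absolutely continuous if and only if $e(\la;I_j)\le0$ for all $j$. For a minimum point $\la$, this means $\la=\overline\la(\tau)$. In that case every $\mu_j$ is unique.
\end{proof}

For $q_0=0$, the function $F$ is given explicitly by \eqref{eh} and \eqref{ej}. With Dirichlet conditions, for example, the closure of $\bT(B_r)$ consists of the $\tau\in\Delta$ for which
\[
\min_{k>0}\Big\{\sum_{k\ell_j<\pi}2k\cot\frac{k\ell_j}2+\sum_{k\ell_j>\pi}k(k\ell_j-\pi)\Big\}\le r.
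\]

\subsection{A related one-dimensional optimization problem}
From now on $q_0=0$. Fix $J$, and put $\la^0=\la_m(0)$ and $T^0=L_J(0)$. By Lemma \ref{sturm}, $\ell_j(0)=d_j(\la^0)$. So for $T\in(0,T^0)$ there are unique numbers $\La_\pm=\La_\pm(T)$ with $\La_-<\la^0<\La_+$ and
\begin{equation}\label{Lapm}
\sum_{j\notin J}d_j(\La_-)=1-T,\qquad\sum_{j\in J}d_j(\La_+)=T.
\end{equation}
Let $\la\in[\La_-,\La_+]$. We define two functions, which measure the cost of shortening the intervals indexed by $J$ and the cost of lengthening the others.

The piecewise linear function
\[
x_j(s):=s+\sgn(h_j)\,(s-\rho_{h_j})^+
\]
is nondecreasing, vanishes at $0$, and tends to $d_j(\la)$ as $s\uparrow s_*$. If $s_*=\infty$, it is either unbounded or eventually constant. Since $\sum_{j\in J}d_j(\la)\ge T$, the equation $\sum_{j\in J}x_j(s)=T$ has a least solution $s$, which is finite and satisfies $0<s\le s_*$. With this $s$, put
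\begin{equation}\label{A}
A(\la,T):=\sum_{j\in J}e_j(\la,x_j(s))=\sum_{j\in J}\Big(c(s)+\sgn(h_j)\min\{|h_j|,c(s)\}\Big).
\end{equation}
The second equality follows from \eqref{eh}, and every term is nonnegative. Next put
\begin{equation}\label{B}
B(\la,T):=\min_{j\notin J}\big|e_j(\la,d_j(\la)+\beta)\big|,\qquad\beta:=1-T-\sum_{j\notin J}d_j(\la)\ge0.
\end{equation}
If $h_j\ge0$ for some $j\notin J$, then simply $B=\la\beta$, by \eqref{slope}. Note that $A(\La_+,T)=B(\La_-,T)=0$.

\begin{lem}\label{lengths}
Let $\la\in[\La_-,\La_+]$, and let $\ell_j>0$ satisfy $\sum_{j\in J}\ell_j=T$ and $\sum_{j\notin J}\ell_j=1-T$. Then
\begin{equation}\label{AB}
\sum_{j\in J}e_j(\la,\ell_j)^+\ge A(\la,T),\qquad\sum_{j\notin J}e_j(\la,\ell_j)^-\ge B(\la,T).
\end{equation}
\end{lem}

\begin{proof}
Write $x_j=x_j(s)$. We claim that
\begin{equation}\label{support}
e_j(\la,\ell)^+\ge e_j(\la,x_j)+c'(s)(\ell-x_j),\qquad\ell>0,\ j\in J.
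\end{equation}
Unless $h_j<0$ and $s>\rho_{h_j}$, formula \eqref{eh} gives $\partial_\ell e_j(\la,x_j)=c'(s)$, and \eqref{support} follows from convexity. In the exceptional case, $e_j(\la,x_j)=0$ and $\partial_\ell e_j(\la,x_j)=c'(\rho_{h_j})\le c'(s)<0$. Then \eqref{support} follows from convexity for $\ell\le x_j$, and its right side is negative for $\ell>x_j$. Summing \eqref{support} over $J$ gives the first inequality.

For $j\notin J$, the function $g_j(x):=-e_j(\la,d_j(\la)+x)$ is concave and increasing on $[0,\infty)$, with $g_j(0)=0$. Put $\xi_j=(\ell_j-d_j(\la))^+$ and $\xi=\sum_{j\notin J}\xi_j\ge\beta$. If $\xi=0$, then $B=0$. Otherwise
\[
\sum_{j\notin J}e_j(\la,\ell_j)^-=\sum_{j\notin J}g_j(\xi_j)\ge\sum_{j\notin J}\frac{\xi_j}{\xi}\,g_j(\xi)\ge\min_{j\notin J}g_j(\beta)=B(\la,T).\qedhere
\]
\end{proof}

\begin{lem}\label{reduce}
For $T\in(0,T^0)$, both of the following minima exist, and they are equal:
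\begin{equation}\label{W}
\bW_J(T):=\min_{\La_-(T)\le\la\le\La_+(T)}\big(A(\la,T)+B(\la,T)\big)=\min\{\|\mu\|:L_J(\mu)=T\}.
\end{equation}
If $\mu$ attains the second minimum, then $\la_m(\mu)$ attains the first, and the nodal lengths of $\mu$ give equality in \eqref{AB} with $\la=\la_m(\mu)$.
\end{lem}

\begin{proof}
Given $\la\in[\La_-,\La_+]$, take $\ell_j=x_j(s)$ for $j\in J$. Take $\ell_j=d_j(\la)+\beta$ for one index attaining the minimum in \eqref{B}, and $\ell_j=d_j(\la)$ for the other $j\notin J$. These lengths define $\tau\in\Delta$ with $F(\la,\tau)=A+B$. By Theorem \ref{joint}, some measure has $L_J=T$ and norm at most $A(\la,T)+B(\la,T)$. By weak$^*$ compactness and Lemma \ref{cont}, the second minimum in \eqref{W} exists.

Conversely, let $L_J(\mu)=T$, $\la=\la_m(\mu)$ and $\ell_j=\ell_j(\mu)$. If $\la\in[\La_-,\La_+]$, then \eqref{low} and \eqref{AB} give $\|\mu\|\ge A(\la,T)+B(\la,T)$. If $\la>\La_+$, then
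\[
\|\mu\|\ge\sum_{j\notin J}e_j(\la,\ell_j)^->\sum_{j\notin J}e_j(\La_+,\ell_j)^-\ge B(\La_+,T)=(A+B)(\La_+,T).
\]
The middle inequality is strict because $e_j$ decreases strictly in $\la$, and $\ell_j>d_j(\La_+)$ for some $j\notin J$. If $\la<\La_-$, the same argument with the positive parts for $j\in J$ gives $\|\mu\|>(A+B)(\La_-,T)$. All the assertions follow.
\end{proof}

\begin{thm}\label{robin}
Let $h,H\in(-\infty,\infty]$, $m\ge1$, and let $J$ be a nonempty proper subset of $\{0,\dots,m\}$. The function $\bW_J$ defined by \eqref{Lapm}--\eqref{B} and \eqref{W} is a decreasing homeomorphism from $(0,T^0)$ onto $(0,\infty)$. For every $r>0$,
\[
\inf_{q\in B_r}L_J(q)=\bW_J^{-1}(r),\qquad\sup_{q\in B_r}L_J(q)=1-\bW_{J^c}^{-1}(r).
\]
These are also the extreme values over $\{\mu\in\M:\|\mu\|\le r\}$, and they are attained by measures of norm $r$. Moreover, if $h,H\ge0$ and $T\le1/3$, then $\bW_J(T)=A(\La_-(T),T)$.
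\end{thm}

\begin{proof}
Let $\mu$ attain the second minimum in \eqref{W}. Then $\mu\ne0$. If $T<T'<T^0$, continuity gives $\theta\in(0,1)$ with $L_J(\theta\mu)=T'$. Hence $\bW_J$ is positive and strictly decreasing.

It is lower semicontinuous by weak$^*$ compactness and Lemma \ref{cont}. To prove upper semicontinuity, multiply $\ell_j(\mu)$ by $T'/T$ for $j\in J$ and by $(1-T')/(1-T)$ for $j\notin J$. The resulting $\tau'\in\Delta$ satisfies $\bW_J(T')\le F(\la_m(\mu),\tau')$. By \eqref{ej}, the right side tends to $\|\mu\|$ as $T'\to T$. The same argument with $\mu=0$ shows that $\bW_J(T)\to0$ as $T\uparrow T^0$. By Theorem \ref{joint}(ii), $L_J$ has a positive minimum on each ball of $\M$, so $\bW_J(T)\to\infty$ as $T\downarrow0$.

By \eqref{W}, the minimum of $L_J$ on $\{\|\mu\|\le r\}$ is therefore $\bW_J^{-1}(r)$, and every minimizer has norm $r$. By \eqref{approx} and Lemma \ref{cont}, this minimum is the infimum over $B_r$. Passing to $J^c$ gives the supremum.

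Finally let $h,H\ge0$ and $\la\in[\La_-,\La_+]$. From \eqref{e} we have $e_j(\La_-,\ell)\le e_j(\la,\ell)+(\la-\La_-)\ell$. Applying \eqref{AB} at $\La_-$ to the lengths $x_j(s)$ belonging to $\la$, we get
\[
A(\La_-,T)\le A(\la,T)+(\la-\La_-)T.
\]
By \eqref{d}, $(\la d_j)'\le d_j/2$. Hence $B=\la\beta$ satisfies $\partial_\la B\ge(1-T)/2$. If $T\le1/3$, this gives $B(\la,T)\ge(\la-\La_-)T$, and so $\La_-$ attains the first minimum in \eqref{W}.
\end{proof}

\subsection{Explicit solutions of the minimization problem \eqref{P2}}
Let $h,H\in\{0,\infty\}$. Put $\nu_j=1$ if $h_j=0$, and $\nu_j=2$ if $h_j=\infty$. Define
\begin{equation}\label{ab}
a:=\sum_{j\in J}\nu_j,\qquad b:=\sum_{j\notin J}\nu_j,\qquad\tpi:=\frac{b\pi}{2a}.
\end{equation}
For the node $T_{i,m}$, one has $a=2i$ or $2i-1$ according as $h=\infty$ or $0$, and $b=2(m-i)+2$ or $2(m-i)+1$ according as $H=\infty$ or $0$.

Write $\la=k^2$ with $k>0$. Then $e_j(\la,\ell)=\nu_jc(\ell/\nu_j)$, $d_j=\nu_j\pi/(2k)$, $T^0=a/(a+b)$ and $s=T/a$. Hence
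\[
A=ak\cot(kT/a),\qquad B=k^2(1-T)-b\pi k/2.
\]
In the variables $t=kT/a$ and $z=(1-T)/T\in(b/a,\infty)$, formula \eqref{W} becomes
\begin{equation}\label{G}
\bW_J(T)=\frac{a^2}{T}\min_{\tpi/z\le t\le\pi/2}G_z(t),\qquad G_z(t):=zt^2-\tpi t+t\cot t.
\end{equation}
The angle $t$ is the one used in \cite{cgmz}. There $r$ is kept fixed. Keeping $T$ fixed instead allows a convexity argument. On $(0,\pi/2]$ define
\begin{gather*}
U(t):=\frac t{\sin^2t}-\cot t,\qquad Z(t):=\frac{\tpi+U(t)}{2t},\\
V(t):=\Big(\frac{\pi^2}4-t^2\Big)Z(t)-\tpi\Big(\frac\pi2-t\Big)-t\cot t.
\end{gather*}
Since $U=-(t\cot t)'$, we have
\begin{equation}\label{ids}
G_z'(t)=2t\big(z-Z(t)\big),\quad V(t)=G_{Z(t)}(\pi/2)-G_{Z(t)}(t),\quad V'(t)=\Big(\frac{\pi^2}4-t^2\Big)Z'(t).
\end{equation}
The expansion $t\cot t=1-2\sum_{n\ge1}\zeta(2n)(t/\pi)^{2n}$ shows that $U$ is a series in odd powers of $t$ with positive coefficients. So $U$ and $U(t)/t$ increase strictly, and $Z$ is strictly convex. Also $U(\pi/2)=\pi/2$ and $U'(\pi/2)=2$. In particular, $U(t)\le t$.

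\begin{lem}\label{trig}
For $0<t<\pi/2$,
\[
\frac\pi2\Big(\frac\pi2-t\Big)\frac{U(t)}t-t\cot t>0.
\]
\end{lem}

\begin{proof}
Put $t=\pi\xi/2$ and $\omega=\xi(1-\xi)$. After multiplication by $2\sin^2t/(\pi/2-t)$, the left side becomes $\pi-\frac{1-\omega}\omega\sin\pi\xi$. Euler's product for the sine gives
\[
\sin\pi\xi=\pi\omega\prod_{n\ge1}\frac{(n+\xi)(n+1-\xi)}{n(n+1)}=\pi\omega\prod_{n\ge1}\Big(1+\frac\omega{n(n+1)}\Big)\le\pi\omega\exp\omega<\frac{\pi\omega}{1-\omega}.\qedhere
\]
\end{proof}

\begin{lem}\label{cases}
If $a\le b$, the only minimum point in \eqref{G} is $\tpi/z$. If $a>b$, there are unique $t_0,\ut\in(0,\pi/2)$ with
\begin{equation}\label{t0}
U(t_0)=\tpi,\qquad V(\ut)=0.
\end{equation}
They satisfy $t_0<\ut$ and $Z(\ut)>b/a$, and $Z$ decreases strictly on $(0,\ut]$. The minimum points in \eqref{G} are then exactly
\[
\begin{cases}
\pi/2,&\text{if }z<Z(\ut),\\
\pi/2\text{ and }\ut,&\text{if }z=Z(\ut),\\
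\sigma,&\text{if }z=Z(\sigma)\text{ with }t_0<\sigma<\ut,\\
\tpi/z,&\text{if }z\ge Z(t_0).
\end{cases}
\]
\end{lem}

\begin{proof}
If $a\le b$, then $z>1$, and $G_z'(t)=(zt-\tpi)+(zt-U(t))>0$ for $t\ge\tpi/z$.

Let $a>b$, that is, $\tpi<\pi/2$. Then $t_0$ exists and is unique. We have $Z(0+)=\infty$ and $Z'(\pi/2)=(\pi-2\tpi)/\pi^2>0$. So there is $t_1\in(0,\pi/2)$ such that $Z$ decreases strictly on $(0,t_1]$ and increases strictly on $[t_1,\pi/2]$. By \eqref{ids}, the same holds for $V$. Since $V(0+)=\infty$ and $V(\pi/2)=0$, the function $V$ has exactly one zero $\ut$ in $(0,\pi/2)$. Moreover $\ut<t_1$, and $V$ is positive on $(0,\ut)$ and negative on $(\ut,\pi/2)$.

If $z\ge Z(t_0)=\tpi/t_0$, then $t:=\tpi/z\le t_0$, so $\tpi\ge U(t)$. Lemma \ref{trig} gives
\begin{equation}\label{ends}
G_z(\pi/2)-G_z(\tpi/z)=\frac\pi2\Big(\frac\pi2-t\Big)\frac\tpi t-t\cot t>0.
\end{equation}
For $z=Z(t_0)$ this says $V(t_0)>0$. Hence $t_0<\ut$, and $Z(\ut)>\tpi/\ut>b/a$.

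If $z\le Z(t_1)$, then $G_z$ decreases strictly, and $\pi/2$ is its only minimum point. Otherwise $z=Z(\sigma)$ for a unique $\sigma\in(0,t_1)$. By \eqref{ids}, $G_z$ decreases on $(0,\sigma]$, then increases, and then possibly decreases again up to $\pi/2$, each time strictly. Also $\sigma>\tpi/z$ if and only if $U(\sigma)>\tpi$, that is, $\sigma>t_0$.

If $\sigma>t_0$, the only candidates are therefore $\sigma$ and $\pi/2$. The sign of $G_z(\pi/2)-G_z(\sigma)=V(\sigma)$ decides between them as stated. If $\sigma\le t_0$, the only candidates are $\tpi/z$ and $\pi/2$, and \eqref{ends} excludes $\pi/2$.
\end{proof}

We now define
\begin{gather}
W_{a,b}(T):=\frac{ab\pi}{2(1-T)}\cot\frac{b\pi T}{2a(1-T)},\qquad0<T<\frac a{a+b},\label{Wab}\\
P(t):=\frac{a^2}4\big(2t+\tpi+U(t)\big)\big(U(t)+2\cot t-\tpi\big).\label{P}
\end{gather}
With $t=\tpi T/(1-T)$ one has $W_{a,b}(T)=a^2(t+\tpi)\cot t$, so $W_{a,b}$ decreases strictly from $\infty$ to $0$. When $a>b$, we put $\ur:=P(\ut)$ and $\ovr:=P(t_0)$, with $t_0,\ut$ as in \eqref{t0}.

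\begin{thm}\label{main}
Let $h,H\in\{0,\infty\}$, $m\ge1$ and $r>0$. Let $J$ be a nonempty proper subset of $\{0,\dots,m\}$, and let $a,b,\tpi$ be given by \eqref{ab}. If $a>b$, then $0<\ur<\ovr$. The value $T=\bfm_J(r)$ and an associated angle $t$ are as follows.
\begin{itemize}
\item[(i)] If $a\le b$, or if $a>b$ and $r\ge\ovr$, then
\[
\bfm_J(r)=W_{a,b}^{-1}(r),\qquad t=\frac{\tpi T}{1-T}.
\]
\item[(ii)] If $a>b$ and $\ur<r<\ovr$, then $P(\sigma)=r$ has a unique solution $\sigma\in(t_0,\ut)$, and
\[
\bfm_J(r)=\frac{2\sigma}{2\sigma+\tpi+U(\sigma)},\qquad t=\sigma.
\]
\item[(iii)] If $a>b$ and $r\le\ur$, then
\[
\bfm_J(r)=\frac{2a\pi}{(a+b)\pi+\sqrt{(a+b)^2\pi^2+16r}},\qquad t=\frac\pi2.
\]
For $r=\ur$, the angle $t=\ut$ is also allowed.
\end{itemize}
The measures with $\|\mu\|\le r$ and $L_J(\mu)=T$ are exactly those obtained in the following way. Put $k=at/T$, and divide $[0,1]$ into consecutive intervals $I_0,\dots,I_m$ with
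\begin{equation}\label{optl}
\ell_j=\frac{\nu_jT}a\quad(j\in J),\qquad\ell_j\ge\frac{\nu_j\pi}{2k}\quad(j\notin J).
\end{equation}
For $j\in J$, place the mass $-\nu_jk\cot t$ at the midpoint of $I_j$ if $\nu_j=2$, and at its Neumann end-point if $\nu_j=1$. For $j\notin J$, place the density $k^2$ on the points of $I_j$ whose distance from $I_j\setminus I_j^\sharp$ is at least $\pi/(2k)$.

In particular, the minimizing measure is unique in case {\rm(i)}. The infimum \eqref{P2} is attained by an integrable potential if and only if $a>b$ and $r\le\ur$.
\end{thm}

\begin{proof}
We insert the minimum points of Lemma \ref{cases} into \eqref{G}. The point $t=\tpi/z$ gives $\bW_J(T)=W_{a,b}(T)$. The point $t=\sigma\in[t_0,\ut]$, with $z=Z(\sigma)$, gives
\[
T=\frac1{1+Z(\sigma)}=\frac{2\sigma}{2\sigma+\tpi+U(\sigma)},\qquad\bW_J(T)=P(\sigma).
\]
Here $T$ increases strictly with $\sigma$ and stays below $T^0$. By Theorem \ref{robin}, $P$ is therefore positive and strictly decreasing on $[t_0,\ut]$. The point $t=\pi/2$ gives
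\[
\bW_J(T)=\frac{a\pi^2\big(a-(a+b)T\big)}{4T^2}.
\]
Solving $\bW_J(T)=r$ yields (i)--(iii).

Let $\mu$ be a minimizer. By Lemma \ref{reduce}, $\la_m(\mu)=k^2$ for one of the listed angles, and equality holds in \eqref{AB}. Hence equality holds in \eqref{support} for each $j\in J$. Since $c$ is strictly convex on $(0,s_*]$ and $c^+>c$ beyond $s_*$, the tangent of $c$ at $s=T/a$ meets the graph of $c^+$ only at $s$. Thus $\ell_j=\nu_jT/a$ for $j\in J$. The second equality in \eqref{AB} reads
\[
\sum_{j\notin J}(\ell_j-d_j)^+=\sum_{j\notin J}(\ell_j-d_j),
\]
so $\ell_j\ge d_j$ for $j\notin J$. This proves \eqref{optl}. As $\mu$ has the least norm among the measures with its nodes, Theorem \ref{joint}(i) and Lemma \ref{expl} give its form. Conversely, the same results show that each listed measure has nodal intervals $I_j$ and norm $A(k^2,T)+B(k^2,T)=r$.

In case (i) we have $\beta=0$, so \eqref{optl} determines all the lengths. Finally, a listed measure is absolutely continuous exactly when $t=\pi/2$.
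\end{proof}

\begin{rem}
For $a=2i$ and $b=2(m-i+1)$, the values in (i)--(iii) are those of the main theorem of \cite{cgmz}. For Dirichlet conditions, $\bfm_J$ thus depends only on the cardinality of $J$. The bounds for single nodes do not describe the joint range. For example, let $m=2$ and $h=H=\infty$. The minimizer of $T_{1,2}$ has $\ell_0<\ell_1=\ell_2$, whereas every minimizer of $T_{2,2}$ has $\ell_0=\ell_1$. So the two lower bounds cannot be approached simultaneously, for any $r>0$.
\end{rem}

Returning to general boundary conditions, we obtain an estimate which is linear in the potential.

\begin{cor}\label{lip}
Let $h,H\in(-\infty,\infty]$ and $m\ge1$, and suppose that $\la_m(0)>0$. Then for all $q\in\Lo$,
\[
\max_{1\le i\le m}|T_{i,m}(q)-T_{i,m}(0)|\le\frac12\sum_{j=0}^m|\ell_j(q)-\ell_j(0)|\le\frac{\|q\|_1}{\la_m(0)}.
\]
Even as a bound for the first member, the last member cannot be multiplied by a constant smaller than $1$ and independent of $m$.
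\end{cor}

\begin{proof}
Let $\ell_j=\ell_j(q)$ and $\la=\la_m(q)$. The middle member equals
\[
\gamma:=\sum_j(\ell_j-d_j(\la^0))^+=\sum_j(\ell_j-d_j(\la^0))^-,
\]
which implies the first inequality. If $\la\ge\la^0$, then \eqref{low} and \eqref{slope} give
\[
\|q\|_1\ge\sum_je_j(\la,\ell_j)^-\ge\sum_je_j(\la^0,\ell_j)^-\ge\la^0\gamma.
\]
If $\la\le\la^0$, the same chain holds with positive parts. For Dirichlet conditions and $m\ge2$, Theorem \ref{main}(iii) gives
\[
T_{m,m}(0)-\inf_{q\in B_r}T_{m,m}(q)=\frac m{m+1}\cdot\frac r{\la_m(0)}+O(r^2)\qquad(r\downarrow0),
\]
which proves the last assertion.
\end{proof}

\begin{rem}
Formula \eqref{Rform} has an analogue for $1<p\le\infty$, which includes the norms used in \cite{cmwz,hwxz}. Let $p'$ be the conjugate exponent, and define $e^{(p)}(\la;I)$ by \eqref{e} with the constraint $\|u\|_{2p'}=1$. Then, for all $q_0$, $h$ and $H$,
\[
\min\{\|q-q_0\|_p:\bT(q)=\tau\}=\min_{\la\in\R}\big\|\big(e^{(p)}(\la;I_j)\big)_{j=0}^m\big\|_{\ell^p}.
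\]
Indeed, the lower bound follows as in \eqref{chains} from H\"older's inequality. Conversely, the Euler-Lagrange equation shows that a minimizer $u\ge0$ on $I_j$ is the lowest eigenfunction of $q_0-e^{(p)}(\la;I_j)u^{2p'-2}$, with eigenvalue $\la$. Since $\|u^{2p'-2}\|_{L^p(I_j)}=1$, Lemma \ref{sturm}(ii) gives equality.
\end{rem}

\end{document}
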